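# Satisfiability Gaps via Operator Assignments over All Finite Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atserias, Kolaitis, and Severini determined the Boolean constraint languages for which classical satisfiability, satisfiability by finite-dimensional operators, and satisfiability by arbitrary operators differ. To separate the last two notions, they added the full binary relation to the language. We prove the classification for all finite domains, and we dispense with the added relation whenever instances may use constants. If the language has bounded width, the three notions coincide. Otherwise they are pairwise distinct, the second is RE-complete, and the third is coRE-complete. In particular, this settles the case of linear equations modulo an odd prime. When neither constants nor the full relation are available, the classification fails: an NP-complete language may have both operator problems in polynomial time, and it is undecidable whether a given language separates them.

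## 1 Introduction and Summary of Results

In the framework of Schaefer [Sch], a set $A$ of relations, called a constraint language, determines the problem $\mathrm{SAT}(A)$ of deciding whether a conjunction of constraints from $A$ has a solution. One may relax this problem by assigning operators on a Hilbert space to the variables, requiring commutation only within each constraint. The Mermin–Peres square [Mer, Per] is a system of parity equations that has a finite-dimensional operator solution but no classical solution. Slofstra [Sl1] found parity equations that have operator solutions only in infinite dimension.

Atserias, Kolaitis, and Severini [AKS] call these phenomena gaps of the *first* and *third* kind. A gap of the *second* kind separates classical from arbitrary operator solutions. Their main theorem says that a Boolean language $A$ has no gaps if it is 0-valid, 1-valid, bijunctive, Horn, or dual Horn. In every other case, $A$ has gaps of the first two kinds and $A\cup\{\mathrm T\}$ has a gap of the third kind. Here $\mathrm T$ is the full binary relation, whose only effect is to make two operators commute.

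Later work has addressed both the restriction to two values and the presence of $\mathrm T$. Over arbitrary finite domains, Bulatov and Živný [BŽ] proved that languages of *bounded width*, those solved by local consistency, have no gaps. They reduced the remaining languages to linear equations modulo a prime $p$. This gave gaps of the second kind, using [SZ], and gaps of all three kinds when one can take $p=2$. Gaps of the first kind for every $p$ were recently found by Ciardo [Cia], by Frembs [Fre], and by van Dobben de Bruyn, van Dobben de Bruyn, and Zeman [DDZ]. The reductions transfer each kind of gap separately, and we know of no earlier gap of the third kind for odd $p$. The complexity of finite-dimensional satisfiability, which is undecidable for $p=2$ [Sl2], is left open for general moduli in [Cia].

The usual way to eliminate $\mathrm T$ is a *commutativity gadget* [Ji]. Such gadgets handle the Boolean languages [CM, CJM] and several families of graphs [CJM, CHJKM], but they need not exist in general [CDVZ].

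We complete the classification (Theorems 4 and 6). Let $A$ be a language of unbounded width over any finite domain, and suppose that $A$ contains either $\mathrm T$ or all constants. Then $A$ has gaps of all three kinds. Moreover, its finite-dimensional satisfiability problem is RE-complete and its operator satisfiability problem is coRE-complete. The definition of an instance in [AKS] permits constants, so under that definition no added relation is needed. The 0-valid and 1-valid cases of [AKS] concern instances without constants, and Theorem 4 covers that reading too.

It is natural to expect the same result without constants and without $\mathrm T$; the informal summary in [BŽ, Theorem 1] mentions neither. We show that this is false (Theorem 5). There is an NP-complete language whose two operator problems coincide and are solvable in polynomial time. Furthermore, no decidable criterion characterizes gaps of the third kind in that generality.

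The proof has two independent parts. In Section 3 we encode Turing machines in linear equations modulo any prime. As in [Sl1, Sl2], the encoding passes through a word problem. We use Post's monoid of a machine [Pos], with finite models in the spirit of Gurevich [Gur], and a graded form of the Steinberg relations for elementary matrices (see [Mil]).

In Section 4 we eliminate $\mathrm T$ without constructing a commutativity gadget for the whole domain. We rework the proof of the bounded width theorem of Barto and Kozik [BK, Bar] using only relations defined by trees, since these remain meaningful for non-commuting operators. Absorption and Prague instances come from their work, essential relations from [BKa], and the use of central relations from [Zhu, BBBKZ]. The new point is that the argument can be confined to trees, and that each of the two places where it can then fail yields a reduction that is sound for operators.

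## 2 Definitions and Technical Background

### 2.1 Languages and Operator Assignments

We write $[n]=\{1,\dots,n\}$. A *language* is a finite set $A$ of nonempty relations on a finite domain $D$. It *has constants* if it contains $\{a\}$ for every $a\in D$. We put $\mathrm T=D^2$. An *instance* is a finite set of constraints $((x_1,\dots,x_r),R)$, where the $x_i$ are variables and $R\in A$.

Hilbert spaces are complex and nonzero. A *measurement* with outcomes in a finite set $P$ is a family $X=(X_a)_{a\in P}$ of orthogonal projections with sum $I$. For $B\subseteq P$ put $X_B=\sum_{a\in B}X_a$. The *image* of $X$ under a map $g$ is the measurement $g(X)_b=X_{g^{-1}(b)}$.

Measurements $X^1,\dots,X^r$ *satisfy* $R$ if they commute and $X^1_{a_1}\cdots X^r_{a_r}=0$ whenever $(a_1,\dots,a_r)\notin R$. An instance is *satisfiable over* $\mathcal H$ if measurements on $\mathcal H$ with outcomes in $D$ can be assigned to its variables so that all constraints are satisfied. By the spectral theorem, this agrees with the definitions by involutions in [AKS] and by normal operators of finite order in [BŽ].

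Classical satisfiability is the case $\mathcal H=\mathbb C$. We speak of satisfiability *via fd-operators* if $\mathcal H$ can be chosen finite-dimensional, and *via operators* if $\mathcal H$ is unrestricted. The three decision problems are $\mathrm{SAT}(A)\subseteq \mathrm{SAT}^*(A)\subseteq \mathrm{SAT}^{**}(A)$. Gaps of the first, second, and third kind mean, respectively,
$$\mathrm{SAT}(A)\ne \mathrm{SAT}^*(A),\qquad \mathrm{SAT}(A)\ne \mathrm{SAT}^{**}(A),\qquad \mathrm{SAT}^*(A)\ne \mathrm{SAT}^{**}(A).$$

**Lemma 1.**

1. *If $X_aY_b=0$ whenever $b\neq g(a)$, then $Y=g(X)$.*
2. *Measurements $X^1,\dots,X^r$ satisfy $R$ if and only if they are the images, under the coordinate maps, of one measurement with outcomes in $R$.*
3. *Let $Z$ be a measurement with outcomes in $L$, and let $\sigma_\ell$, for $\ell\in L$, be classical solutions of an instance. Then $X^x_a=\sum_{\ell:\sigma_\ell(x)=a}Z_\ell$ defines a satisfying assignment in which all measurements commute.*

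*Proof.* In 1, we have $X_a=X_aY_{g(a)}$, so $Y_b=\sum_aX_aY_b=X_{g^{-1}(b)}$. In 2, the required measurement consists of the products $X^1_{a_1}\cdots X^r_{a_r}$, and the converse is immediate. Statement 3 follows from 2. ∎

We call the measurement in 2 the *joint measurement*, and the construction in 3 *lifting along* $Z$.

A language $A$ *simulates* a language $B$ if there is a polynomial-time map from instances over $B$ to instances over $A$ that preserves satisfiability and unsatisfiability over every Hilbert space. Simulation is transitive and transfers gaps of each kind from $B$ to $A$.

### 2.2 Bounded Width

A *$k$-strategy* for an instance is a nonempty family of partial classical assignments, each on at most $k$ variables, with the following properties. Each member satisfies the constraints on which it is fully defined. The family is closed under restriction. Each member on fewer than $k$ variables extends within the family to any further variable.

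A language has *bounded width* if, for some $k$, every instance with a $k$-strategy is classically satisfiable. In that case $\mathrm{SAT}(A)$ is in polynomial time. The Boolean languages of bounded width are the five classes listed in the introduction.

Let $\mathrm{LIN}_p$ be the language on $\mathbb Z_p$ consisting of the relations $x+y=z$ and $\{1\}$. A relation is *pp-definable* from $A$ if it is defined by an existentially quantified conjunction of constraints and equalities. We use the following known results.

**Theorem 1** ([BK, BOP] for 1; [MM] for 2).

1. *If $A$ has unbounded width, then there are a prime $p$, an integer $k$, and pp-definable relations $R_+\subseteq (D^k)^3$ and $R_1\subseteq D^k$ with homomorphisms $g\colon \mathrm{LIN}_p\to(D^k;R_+,R_1)$ and $h\colon (D^k;R_+,R_1)\to\mathrm{LIN}_p$.*
2. *If $A$ has constants and bounded width, then for all large $n$ some operation $w\colon D^n\to D$ preserves the relations of $A$ and satisfies $w(b,a,\dots,a)=w(a,b,a,\dots,a)=\dots=w(a,\dots,a,b)$.*

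The next lemma is the gadget reduction of [AKS, BŽ].

**Lemma 2.** *If $A$ has unbounded width, then $A\cup\{\mathrm T\}$ simulates $\mathrm{LIN}_p$ for some prime $p$.*

*Proof.* Use Theorem 1(1). Replace each variable by $k$ variables, pairwise joined by $\mathrm T$. Replace each constraint by the pp-definition of $R_+$ or $R_1$, with fresh quantified variables, and join all variables of this block by $\mathrm T$. Equalities can be removed by identifying variables, by Lemma 1(1).

Given a satisfying assignment of the original instance, apply the coordinates of $g$ to each measurement. For each constraint, lift classical solutions of its block along its joint measurement. Conversely, in a satisfying assignment of the new instance, each block has a joint measurement whose outcomes are classical solutions of the block. Applying $h$ to the joint measurement of each $k$-tuple of variables therefore satisfies the original instance. ∎

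## 3 Linear Equations Modulo a Prime

Fix a prime $p$. A *machine* is a deterministic Turing machine started on a blank, right-infinite tape that it never leaves. It has one accepting and one rejecting halting state.

**Theorem 2.** *From a machine $M$ one can compute in polynomial time an instance $\mathcal I_M$ over $\mathrm{LIN}_p$ such that:*

1. *$\mathcal I_M$ is satisfiable via operators if and only if $M$ does not reject;*
2. *if $M$ accepts, then $\mathcal I_M$ is satisfiable via fd-operators.*

Put $\omega=e^{2\pi i/p}$, and identify a measurement $X$ with the unitary $\sum_a\omega^aX_a$. In multiplicative notation, which we use throughout this section, variables satisfy $x^p=1$, and the two types of constraints read $xy=yx=z$ and $x=\omega I$.

An instance is *homogeneous* if it uses only the first type. Such an instance can be solved in any group, by elements with $x^p=1$. With auxiliary variables, homogeneous instances express "$x=1$", "$x$ and $y$ commute", and "$x_1,\dots,x_k$ commute and $y=\prod_i x_i^{c_i}$". We write $[g,h]=ghg^{-1}h^{-1}$, and $E_{st}$ for a matrix unit.

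### 3.1 A Magic Rectangle

Analogues of the Mermin–Peres square modulo $p$ appear in [Cia, Fre, DDZ]. We need one made of elementary matrices. The ring used below is modeled on the known examples of ideals without divided powers [BO, §3].

**Lemma 3.** *There are an integer $d$ and a homogeneous instance $\mathcal M$ with distinguished variables $y_{st}$, $1\le s<t\le d$, such that:*

1. *$y_{st}=1+E_{st}$ extends to a solution in the upper unitriangular group $\mathrm{UT}_d(\mathbb F_p)$;*
2. *in every solution in a group, $y_{1d}$ lies in the commutator subgroup of the group generated by the $y_{st}$.*

*Proof.* Let $\Lambda$ be the quotient of $\mathbb F_p[u_1,\dots,u_{2p-1}]$ by all $u_i^2$, by $\sum_i u_i$, and by all monomials of degree greater than $p$. Let $e_k$ be the $k$-th elementary symmetric polynomial. Since $k!\,e_k=(\sum_i u_i)^k$ in $\Lambda$, we have $e_k=0$ for $0<k<p$. Hence
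$$\prod_i(1+u_i)=1+e_p.\tag{1}$$
Moreover $e_p\neq0$. To see this, consider the sum of the coefficients of the squarefree monomials of degree $p$. It vanishes on the product of $\sum_i u_i$ with any squarefree monomial of degree $p-1$, since that product has $p$ squarefree terms. It is therefore well defined on $\Lambda$, and its value on $e_p$ is $\binom{2p-1}{p}\equiv1 \pmod p$.

Let $d=\dim\Lambda$. Choose a homogeneous basis ordered by non-increasing degree, starting with $e_p$ and ending with $1$. Multiplication by $e_p$ has matrix $E_{1d}$. For $0\le k<p$, let $C^{ik}$ be the matrix that multiplies the part of degree $k$ by $u_i$ and kills the other degrees. Then $\sum_iC^{ik}=0$, and $C^{ik}C^{ik'}=0$ for all $k,k'$.

The instance $\mathcal M$ states that
$$g_{ik}=\prod_{s,t}y_{st}^{\,C^{ik}_{st}},\qquad g_i=\prod_k g_{ik},\qquad y_{1d}=\prod_i g_i,$$
and that the factors in each product commute. In the first product, $s$ ranges over the basis vectors of degree $k+1$ and $t$ over those of degree $k$.

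For $y_{st}=1+E_{st}$, we get $g_{ik}=1+C^{ik}$, and $g_i$ is multiplication by $1+u_i$. The required commutations hold, and (1) gives the last equation. This proves 1. For 2, substitute the first two equations into the third. The total exponent of each $y_{st}$ on the right is zero modulo $p$. ∎

### 3.2 Commutators and Words

**Lemma 4.** *Let $n\geq5$ and let $\Sigma$ be an alphabet. Let $x_{ij}(a)$, for distinct $i,j\in[n]$ and $a\in\Sigma$, be elements of a group. Suppose that (2) below holds for letters, and that for $i\ne l$ the commutator $[x_{ij}(a),x_{jl}(b)]$ does not depend on $j\notin\{i,l\}$. Then $x_{ij}(w)$ can be defined for all nonempty words $w$ so that*
$$[x_{ij}(u),x_{kl}(v)]=1\quad\text{if } j\ne k \text{ and } i\ne l,\tag{2}$$
$$[x_{ij}(u),x_{jl}(v)]=x_{il}(uv)\quad\text{if } i,j,l \text{ are distinct}.\tag{3}$$

*Proof.* For words of length two, use (3) as the definition. Suppose that the elements are defined up to length $m\ge2$, and that (3) holds whenever $|uv|\le m$.

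Then (2) holds for $|u|,|v|\le m$, by induction on $|u|+|v|$. Indeed, if $u=u'u''$ with both factors nonempty, choose $h\notin\{i,j,k,l\}$. Both $x_{ih}(u')$ and $x_{hj}(u'')$ commute with $x_{kl}(v)$, and hence so does their commutator $x_{ij}(u)$. The case in which $v$ factors is symmetric.

Now let $uvw$ have length $m+1$, with three nonempty factors, and let $i,j,k,l$ be distinct. Put
$$\alpha=x_{ij}(u),\quad \beta=x_{jk}(v),\quad \gamma=x_{kl}(w),\quad \mu=[\alpha,\beta]=x_{ik}(uv),\quad \nu=[\beta,\gamma]=x_{jl}(vw).$$
By (2), $\alpha$ commutes with $\gamma$, and $\nu$ commutes with $\mu$ and $\gamma$. Thus
$$\alpha\nu\alpha^{-1}=[\mu\beta,\gamma]=\mu\nu\mu^{-1}[\mu,\gamma]=[\mu,\gamma]\nu.$$
That is, $[x_{ij}(u),x_{jl}(vw)]=[x_{ik}(uv),x_{kl}(w)]$.

So two candidate definitions of $x_{il}(uvw)$ by (3) agree whenever they differ in both the cut point and the middle index. There are at least two cut points and three middle indices, so these equalities connect all candidates. This completes the induction. ∎

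### 3.3 Encoding a Machine

**Lemma 5.** *From $M$ one can compute in polynomial time a monoid presentation on an alphabet $\Delta$ with distinguished letters $z$ and $o$. Its relations include $zz=z$ and have sides of length at most four, and the following hold.*

1. *If $M$ rejects, then $z$ equals in the monoid a word containing $o$.*
2. *Otherwise the monoid has a representation $\rho$ on an $\mathbb F_p$-vector space $V$ with $\rho(o)=0$ and $\rho(z)\ne0$. If $M$ accepts, then $V$ is finite-dimensional.*

*Proof.* Begin with the tape symbols, the states, and an end marker $\#$. Let $q_0$ be the initial state, $o$ the rejecting state, and $\square$ the blank. An instruction that in state $q$ reads $a$, writes $b$, and enters $q'$ gives the relation $qa=bq'$ if it moves right. If it moves left, it gives $cqa=q'cb$ for all tape symbols $c$. Add $q\#=q\square\#$ for each non-halting $q$. Call these the machine relations. Finally, add letters $s,t,z$ and the relations $z=sq_0\#t$ and $zz=z$. Statement 1 follows by running $M$.

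Suppose that $M$ does not reject. Write $\bar w$ for the class of a word $w$ under the machine relations, and let $L$ be the class of $q_0\#$. Every word of $L$ has exactly one state letter, so at most one left-to-right rewriting step applies to it. Hence any two words of $L$ have a common descendant. A word of $L$ containing $o$ admits no step, so it would be a descendant of $q_0\#$. Therefore no such word exists. If $M$ accepts, then all words of $L$ rewrite to the final configuration. Since no step shortens a word, $L$ is then finite.

Let $V$ have as a basis the classes $\bar w$ such that $uw\in L$ for some $u$. A machine letter $a$ sends $\bar w$ to $\overline{aw}$ if this is a basis vector, and to $0$ otherwise. This respects the machine relations, and $\rho(o)=0$. Let $\rho(z)=\rho(t)$ be the coordinate projection onto the class $\bar\varepsilon$ of the empty word. Let $\rho(s)$ send $\overline{q_0\#}$ to $\bar\varepsilon$ and kill the other basis vectors. Then the last two relations hold as well. ∎

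**Lemma 6.** *From $M$ one can compute in polynomial time a homogeneous instance $\mathcal G_M$ with a distinguished variable $x$ such that:*

1. *if $M$ rejects, then $x=1$ in every solution in a group;*
2. *otherwise there is a solution with $x\ne1$ in a countable group, which is finite if $M$ accepts.*

*Proof.* Let $\Sigma$ be the set of words over $\Delta$ of length at most four, each regarded as one letter. Let $e\in\Sigma$ be the empty word. The *content* of a word over $\Sigma$ is the concatenation of its letters, a word over $\Delta$. Call $ab\leftrightarrow a'b'$ a *move* if these two-letter words have the same content, or if their contents are the two sides of a defining relation.

Let $n=\max(5,d+1)$. The main variables are $x_{ij}(a)$, for distinct $i,j\in[n]$ and $a\in\Sigma$, and $x=x_{12}(z)$. The constraints are:

- **(a)** $x_{ij}(a)$ commutes with $x_{kl}(b)$ whenever $j\ne k$ and $i\ne l$;
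- **(b)** for each move $ab\leftrightarrow a'b'$ and distinct $i,j,k,l$, the product $x_{ij}(a)x_{ik}(a')$ commutes with the product $x_{jl}(b)x_{kl}(b')^{-1}$;
- **(c)** $x_{ij}(o)=1$;
- **(d)** for each injection $\iota\colon[d]\to[n]$, a copy of $\mathcal M$ with $y_{st}=x_{\iota(s)\iota(t)}(z)$.

The two factors of each product in (b) commute by (a), so (b) is expressible.

For 2, let $x_{ij}(a)=1+E_{ij}\otimes\rho(a)$, acting on $\mathbb F_p^n\otimes V$. Then (a) and (c) hold. The products in (b) have the form $1+F$ and $1+F'$, where $F'F=0$ and $FF'=E_{il}\otimes(\rho(ab)-\rho(a'b'))=0$. Since $\rho(z)$ is idempotent, $1+C\mapsto1+C\otimes\rho(z)$ is a homomorphism on $\mathrm{UT}_d(\mathbb F_p)$, so (d) follows from Lemma 3. The group generated is countable, and it is finite when $V$ is finite-dimensional.

For 1, consider a solution in any group. In (b), write $\alpha=x_{ij}(a)$, $\beta=x_{jl}(b)$, $\gamma=x_{ik}(a')$, and $\delta=x_{kl}(b')$. By (a), both $\alpha$ and $\beta$ commute with both $\gamma$ and $\delta$. Hence
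$$1=[\alpha\gamma,\beta\delta^{-1}]=[\alpha,\beta]\,[\gamma,\delta^{-1}].$$
So $[\alpha,\beta]=\delta^{-1}[\gamma,\delta]\delta$, and conjugating by $\delta$ gives $[\alpha,\beta]=[\gamma,\delta]$. The trivial moves $ab\leftrightarrow ab$ show that Lemma 4 applies. By (3), no move applied inside a word $w$ changes $x_{ij}(w)$. By (3) and (c), $x_{ij}(w)=1$ whenever $w$ contains the letter $o$.

We claim that $x_{ij}(z^N)=1$ for all large $N$. Take a derivation from $z$ of a word containing $o$, and let $N$ exceed the lengths of all words in it. Two words in $\Sigma^N$ with the same content of length less than $N$ are connected by moves. Indeed, by shifting copies of $e$ and using them to split letters, both turn into single symbols followed by copies of $e$. A relation $u=v$ is applied by the move $ue\leftrightarrow ve$. Thus moves take $z^N$ to $ze^{N-1}$, and from there to a word containing the letter $o$. This proves the claim.

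It remains to descend from $z^N$ to $z$. For an injection $\iota$, let $K_\iota$ be generated by the elements $x_{\iota(s)\iota(t)}(z^k)$ with $s<t$ and $k\ge2$. By (2) and (3), the elements $x_{\iota(s)\iota(t)}(z)$ with $s<t$, which have finite order, normalize $K_\iota$ and commute modulo it. By (d) and Lemma 3,
$$x_{\iota(1)\iota(d)}(z)\in K_\iota.\tag{4}$$

Suppose that $m\geq2$ and that all $x_{ij}(z^k)$ with $k>m$ are trivial. Given $i\ne l$, choose $\iota$ with $\iota(1)=i$ and with $l$ outside its image, and put $j=\iota(d)$. Each generator $x_{i'j'}(z^k)$ of $K_\iota$ commutes with $x_{jl}(z^{m-1})$. This follows from (2) if $j'\ne j$. If $j'=j$, the commutator is $x_{i'l}(z^{k+m-1})=1$. By (4),
$$x_{il}(z^m)=[x_{ij}(z),x_{jl}(z^{m-1})]=1.$$
By downward induction every $K_\iota$ is trivial, and (4) gives $x_{12}(z)=1$. ∎

### 3.4 Completing the Construction

*Proof of Theorem 2.* The instance $\mathcal I_M$ consists of a copy of $\mathcal M$, the constraint $y_{1d}=\omega I$, and, for each $(s,t)\ne(1,d)$, a separate copy of $\mathcal G_M$ with $x=y_{st}$.

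If $M$ rejects, then in any solution all $y_{st}$ other than $y_{1d}$ equal $I$. The group generated by the $y_{st}$ is then abelian, so $y_{1d}=I$ by Lemma 3, a contradiction.

Suppose that $M$ does not reject. Call a unitary $U$ with $U^p=I$ *balanced* if its $p$ eigenspaces have equal dimension. Recall that a regular representation restricts, on any subgroup, to a multiple of the regular representation of that subgroup. So the regular representation of the group in Lemma 6 solves $\mathcal G_M$ with $x$ balanced.

In the regular representation of $\mathrm{UT}_d(\mathbb F_p)$, restrict to the $\omega$-eigenspace of the central element $1+E_{1d}$. This solves $\mathcal M$ with $y_{1d}=\omega I$. Every other $y_{st}$ is balanced on this space, because $1+E_{st}$ and $1+E_{1d}$ generate a copy of $\mathbb Z_p^2$.

Take multiples of these two representations that have the same dimension, finite if $M$ accepts. Balanced unitaries on spaces of the same dimension are unitarily equivalent. We may therefore conjugate the solution of each copy of $\mathcal G_M$ so that $x$ agrees with $y_{st}$. ∎

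**Corollary 1.** *From a machine $M'$ one can compute an instance over $\mathrm{LIN}_p$ that is satisfiable via operators, and that is satisfiable via fd-operators if and only if $M'$ halts.*

*Proof.* Satisfiability in a given finite dimension is decidable, by Tarski's decision procedure for the reals. By the recursion theorem we can construct a machine $M$ that computes $\mathcal I_M$ and then runs $M'$ in parallel with a search for a finite-dimensional solution of $\mathcal I_M$. It accepts if $M'$ halts first, and it rejects if the search succeeds first.

Rejection would contradict Theorem 2(1), so $\mathcal I_M$ is satisfiable via operators. If $M'$ halts, then $M$ accepts and Theorem 2(2) applies. If $M'$ does not halt, then the search never succeeds. ∎

## 4 Reductions without the Full Relation

This section proves the following counterpart of Lemma 2.

**Theorem 3.** *If $A$ has constants and unbounded width, then $A$ simulates $\mathrm{LIN}_p$ for some prime $p$.*

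Fix such a language $A$.

### 4.1 Sorts, Networks, and Trees

For binary relations, $R\circ R'$ is the set of pairs $(a,c)$ with $(a,b)\in R$ and $(b,c)\in R'$ for some $b$. We write $B+R$ for the image of a set $B$ under $R$, and we identify maps with their graphs. A relation $R\subseteq P\times P'$ is *subdirect* if both of its projections are onto.

The *basic sorts* are $D$ and the relations of $A$, regarded as sets of tuples. The *basic relations* are the coordinate maps $R\to D$, equality on each basic sort, and the full and one-element relations between any two basic sorts. Let $\mathcal R$ be their closure under composition, converse, and intersection.

A *sort* is the set of classes of a nonempty symmetric and transitive relation in $\mathcal R$ on a basic sort. A relation $R$ between sorts is *definable* if $\bigcup_{(a,b)\in R}a\times b$ belongs to $\mathcal R$. A subset of a sort is *definable* if equality on that subset is definable. The following facts are immediate.

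- There are finitely many sorts and definable relations.
- Definable relations include the equality, full, and one-element relations, and they are closed under the three operations.
- Definable sets are closed under intersections and under images by definable relations.
- Nonempty definable subsets of sorts are sorts. So are quotients by definable equivalences, and the quotient maps are definable.

A *network* consists of finitely many nodes, each with a sort, and of edges $(x,y,R)$ with $R$ a definable relation between the sorts of $x$ and $y$. A *solution* is a classical assignment that respects all edges. A *weak operator solution* assigns to each node $x$ a measurement $X^x$ with outcomes in its sort, so that
$$X^x_aX^y_b=0\quad\text{for every edge }(x,y,R)\text{ and all }(a,b)\notin R.$$
It is *strong* if, in addition, the measurements at the two ends of each edge commute.

A *tree relation* is the set of tuples $(\sigma(v_1),\dots,\sigma(v_m))$, where the $v_i$ are fixed nodes of a network whose underlying multigraph is a tree, and $\sigma$ ranges over its solutions. Attaching a leaf restricts a node to any definable set. Hence projections of tree relations are tree relations, and so are their *sections*, obtained by fixing the value of a coordinate and deleting that coordinate.

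**Lemma 7.** *Unary and binary tree relations are definable. Every ternary tree relation has the form $\exists z\,\bigwedge_{i=1}^3R_i(z,x_i)$ with definable $R_i$.*

*Proof.* For arity two or three, make each coordinate a separate leaf by using equality edges. Delete any other leaf, recording the definable set that it allows at its neighbor in another edge at that neighbor. Remove nodes of degree two by composition. What eventually remains is an edge or a star with three leaves. A unary tree relation is a projection of a binary one. ∎

**Lemma 8.** *From a network one can compute in polynomial time an instance over $A$ with the following property. Over every Hilbert space, a strong operator solution of the network yields a satisfying assignment of the instance, and a satisfying assignment yields a weak operator solution.*

*Proof.* We transform the network in steps, each of which carries strong solutions forward and weak solutions back.

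First, replace a node whose sort comes from $\theta\in\mathcal R$ by a node of the underlying basic sort with a loop labeled $\theta$. Replace each edge relation by the corresponding member of $\mathcal R$. Going forward, choose a representative of each class. Going back, the loop forces $X_a=0$ when $(a,a)\notin\theta$, and we add up the projections in each class.

Next, unfold each edge according to a fixed expression for its relation. A converse reverses the edge, and an intersection gives two parallel edges. A composition $R\circ R'$ between measurements $X$ and $Y$ gives a new middle node. Going forward, choose a middle value for each pair in $R\circ R'$ and take the corresponding image $Z$ of the joint measurement of $X$ and $Y$. Going back, use $X_aY_c=\sum_bX_aZ_bY_c$, in which every term vanishes if $(a,c)\notin R\circ R'$.

Now all edges are basic. Replace each node of sort $D$ by a variable, and each node of sort $R$ by an $R$-constraint on fresh variables. Implement equalities and coordinate maps by identifying variables, implement one-element relations by constants, and delete full relations. This last step is correct by Lemma 1. ∎

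### 4.2 Two Sources of Hardness

Let $B$ be a nonempty definable subset of a sort $P$. A tree relation $E\subseteq P^n$ is *$B$-essential* if it is disjoint from $B^n$ and, for each $i$, contains a tuple whose entries other than the $i$-th lie in $B$. We call $B$ *absorbing* if, for some $n\geq1$, no $B$-essential tree relation of arity $n$ exists. A sort is *absorption-free* if it has no proper absorbing subset.

Consider the following two conditions.

- **(H1)** Some sort $S$ has a nonempty definable subset $C$ that is not absorbing and for which $O=(C\times S)\cup(S\times C)$ is definable.
- **(H2)** Some sort $S$ with $|S|\ge2$ carries a tree relation $Q\subseteq S^3$ that is a Latin square. This means that any values of two coordinates extend to exactly one tuple of $Q$.

**Lemma 9.** *If (H1) or (H2) holds, then $A$ simulates $\mathrm{LIN}_p$ for some prime $p$.*

*Proof.* By Lemma 8, to simulate a language it suffices to translate its instances into networks so that satisfying assignments give strong solutions and weak solutions give satisfying assignments.

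*Assume (H1).* Take an instance over $\mathrm{LIN}_2$. For a variable $u$ let $L_u=\mathbb Z_2$, and for a constraint $u$ let $L_u$ be its relation. For each $u$, take a fresh tree defining a $C$-essential relation with coordinate nodes $v_{u,\ell}$, $\ell\in L_u$. Join $v_{u,\ell}$ to $v_{u,\ell'}$ by $O$ whenever $\ell\neq\ell'$. If $x$ is the $i$-th variable of a constraint $c$, also join $v_{c,t}$ to $v_{x,a}$ by $O$ whenever $t_i\ne a$.

A satisfying assignment provides a measurement $Z^u$ with outcomes in $L_u$ for each variable and each constraint $u$. For each $\ell$, choose a solution of the tree of $u$ in which $v_{u,\ell}$ is the only coordinate outside $C$, and lift these solutions along $Z^u$. The projection for $S\setminus C$ at $v_{u,\ell}$ is then $Z^u_\ell$, so the $O$-edges are respected. The ends of every edge carry images of one measurement, so the solution is strong.

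Conversely, take a weak solution $X$, and let $Z^u_\ell$ be the projection for $S\setminus C$ at $v_{u,\ell}$. For fixed $u$, the $O$-edges make these projections pairwise orthogonal. Suppose that a vector $\xi\ne0$ is killed by all of them. Call a value $a$ *live* at a node $v$ if $X^v_a\xi\ne0$. Since $X^v_a\xi=\sum_bX^v_aX^w_b\xi$, each live value at $v$ is compatible with a live value at every neighbor $w$. So the tree of $u$ has a solution consisting of live values. All live values at its coordinate nodes lie in $C$, which contradicts essentiality.

Hence each $Z^u$ is a measurement. By the remaining $O$-edges and Lemma 1, the measurements $Z^x$ satisfy the instance.

*Assume (H2).* Let $A'$ be the language on $S$ consisting of $Q$ and the constants. Write $Q$ as a star by Lemma 7, and restrict its center to the values that have a neighbor under all three $R_i$. For each such value, the product of its three sets of neighbors lies in $Q$, so it is a single tuple. Thus the $R_i$ are maps.

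Translate an instance over $A'$ by replacing each $Q$-constraint with this star and imposing constants with one-element relations. Lifting gives strong solutions. In a weak solution, Lemma 1 shows that the leaves of a star carry images of the measurement at its center, so they satisfy $Q$. Hence $A$ simulates $A'$. In turn, $A'$ simulates $A'\cup\{\mathrm T\}$: replace $\mathrm T(x,y)$ by $Q(x,y,z)$ with $z$ fresh.

By Lemma 2, it remains to check the standard fact that $A'$ has unbounded width. Regard $Q$ as the graph of an operation $x\cdot y$, and fix $a\in S$. Define $(x\cdot a)+(a\cdot y)=x\cdot y$. This operation is pp-definable from $A'$, has the identity element $0=a\cdot a$, and its translations are permutations.

If $A'$ had bounded width, Theorem 1(2) would provide an operation $w$ whose arity $n$ is divisible by $|S|!$. It preserves $+$ and the constants. For $b\in S$ and $c=w(b,0,\dots,0)$, we would get
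$$b=w(b,\dots,b)=(\cdots((0+c)+c)\cdots)+c=0,$$
because the translation by $c$ is applied $n$ times. This contradicts $|S|\ge2$. ∎

**For the rest of Section 4, assume that neither (H1) nor (H2) holds.** We will contradict the assumption that $A$ has unbounded width.

### 4.3 Absorption on Trees

**Lemma 10.** *Let $B\subseteq P$ have no essential tree relation of arity $n$. Consider a tree network with some marked nodes of sort $P$. Suppose that it has solutions $\sigma_1,\dots,\sigma_n$ such that, at each marked node, at most one of them lies outside $B$. Then some solution lies in $B$ at all marked nodes.*

*Proof.* Suppose not. Then the marked nodes can be divided into groups $G_1,\dots,G_n$ with two properties: no solution lies in $B$ on all groups, and for each $i$ some solution lies in $B$ on all groups other than $G_i$. These properties force the groups to be nonempty.

Let $v\in G_i$ with $|G_i|\ge2$. If some solution lies in $B$ at $v$ and on all other groups, restrict $v$ to $B$ and remove it from $G_i$. Otherwise replace $G_i$ by $\{v\}$. Both properties persist. When all groups are singletons, they define a $B$-essential relation of arity $n$, a contradiction. ∎

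For a sort $S$, let $\mathcal K_S$ be the family of nonempty sets $N\subseteq S^m$, $m\geq1$, that are unions of complements of tree relations. It is closed under nonempty sections, and hence under projections.

Call $U\subseteq S$ *large* if, for every $n$, some member of $\mathcal K_S$ is contained in $U^n$. Call $U$ *deficient* if, for every $n$, some member $N\subseteq U^m$ of $\mathcal K_S$ has $n$ disjoint nonempty groups of coordinates such that the projection of $N$ to each group $G$ differs from $U^G$.

**Lemma 11.** *If $S$ is deficient, then $S$ has a proper absorbing subset.*

*Proof.* We first show that every deficient $U$ has a large proper subset. Take $N$ and $n$ groups as in the definition. Let $v$ belong to a group $G$ with $|G|\geq2$. If the projection to $v$ is not $U$, replace $G$ by $\{v\}$. Otherwise, choose $t\in U^G$ outside the projection to $G$, pass to the nonempty section $v=t_v$, and remove $v$ from $G$. In either case all group projections remain proper.

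We end with $n$ coordinates whose projections are proper subsets of $U$. At least $n/2^{|U|}$ of these projections coincide. As $n$ is arbitrary, some proper subset of $U$ is large.

Consequently we can choose an inclusion-minimal large set $U\subsetneq S$, and it is not deficient. Then $U^2\in\mathcal K_S$. Otherwise, members of $\mathcal K_S$ inside $U^{2n}$, with their coordinates grouped in pairs, would show that $U$ is deficient. By projection, $U\in\mathcal K_S$ too.

By Lemma 7, both $C=S\setminus U$ and $S^2\setminus U^2=(C\times S)\cup(S\times C)$ are definable. The set $C$ is nonempty and proper. Since (H1) fails, it is absorbing. ∎

**Lemma 12.** *Let $P$ and $S$ be absorption-free, and let $Q\subseteq P\times S^k$ be a tree relation whose first projection is $P$. If $\{a\}\times S^k\subseteq Q$ for some $a$, then $Q=P\times S^k$.*

*Proof.* The set $B=\{a:\{a\}\times S^k\subseteq Q\}$ is an intersection of unary tree relations, so it is definable. Suppose that $B\ne P$. For each $n$, take a $B$-essential relation $E\subseteq P^n$. Consider the tree relation on tuples $s_{i,t}\in S^k$, for $i\in[n]$ and $t\in S^k$, given by
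$$\exists (a_1,\dots,a_n)\in E\quad\bigwedge_{i,t}Q(a_i,s_{i,t}).$$
Its complement $N$ is nonempty, since the choice $s_{i,t}=t$ would force every $a_i$ into $B$.

Group the coordinates by $i$. Given $i$, choose a tuple of $E$ with $a_j\in B$ for all $j\ne i$, and choose $s$ with $(a_i,s)\in Q$. If $s_{i,t}=s$ for all $t$, then the formula holds regardless of the other groups. So the projection of $N$ to group $i$ is not full. Thus $S$ is deficient, contrary to Lemma 11. ∎

A sort is *simple* if it has at least two elements and its only definable equivalences are equality and the full relation.

**Lemma 13.** *Let $P$ and $S$ be absorption-free, with $S$ simple. Every definable subdirect relation $R\subseteq P\times S$ is full or is a map $P\to S$.*

*Proof.* We claim that if $R^{-1}\circ R$ is full, then so is $R$. Let $Q_k\subseteq S^k$ be the tree relation consisting of the tuples with a common $R$-neighbor, so that $Q_2$ is full. Suppose that $Q_k$ is full, where $k\geq2$, and fix the first $k-1$ coordinates of $Q_{k+1}$ to $s_1,\dots,s_{k-1}$. The resulting binary relation contains $\{s_1\}\times S$ and $S\times\{s_1\}$, so it is full by Lemma 12. Hence every $Q_k$ is full, and some element of $P$ is related to all of $S$. Lemma 12 now proves the claim.

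The relation $K=R^{-1}\circ R$ is reflexive and symmetric. If it is equality, then $R$ is a map. Otherwise its transitive closure, which equals $K^{2^j}$ for large $j$, is full by simplicity. Applying the claim repeatedly with $P=S$ shows that $K$ is full. One more application shows that $R$ is full. ∎

**Lemma 14.** *Let $S$ be simple and absorption-free, and let $Q\subseteq S^m$ be a tree relation. Suppose that, for all $i,j\in[m]$ and $s\in S$, some tuple of $Q$ has the value $s$ at both $i$ and $j$. Then $Q$ contains every constant tuple.*

*Proof.* By Lemma 13, each binary projection is equality or is full. After deleting duplicate coordinates, it suffices to show that a tree relation with full unary and binary projections is full.

Take a counterexample $Q$ of least arity $m\geq3$. All its projections to fewer coordinates are full. If $m>3$, a section through a missing tuple is a smaller counterexample, so $m=3$. Every section of $Q$ is subdirect, and none is full, by Lemma 12. By Lemma 13, applied in both directions, every section is a bijection. Thus $Q$ is a Latin square, contrary to the failure of (H2). ∎

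### 4.4 Prague Networks

Consider a network with sorts $P_x$ and with one subdirect relation $R_{xy}=R_{yx}^{-1}$ for each pair of distinct nodes. A *walk* $\alpha$ is a sequence of nodes in which consecutive nodes differ. Write $[\alpha]$ for its set of nodes and $R_\alpha$ for the composition of the relations along it. A *realization* of $\alpha$ is a sequence of values that respects these relations. Repeated nodes may receive different values.

Let $\alpha$ be a closed walk at $x$. Values $a,b\in P_x$ are *connected in* $[\alpha]$ if $(a,b)\in R_\beta$ for some closed walk $\beta$ at $x$ with $[\beta]\subseteq[\alpha]$. The network is *Prague* if this always implies that $(a,b)\in R_\alpha^k$ for some $k\ge1$. A *restriction* of the network replaces its sorts by nonempty definable subsets on which all relations remain subdirect.

**Lemma 15.** *There is a Prague network with no solution.*

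*Proof.* Let $r$ be the largest arity in $A$. Since $A$ has unbounded width, some unsatisfiable instance has a $3r$-strategy. Take its variables and constraints as nodes, with their basic sorts. Initially, let $R_{xx}$ be equality. Between a constraint and one of its variables, put the intersection of the relevant coordinate maps. Let all other relations be full.

Repeatedly replace $R_{xz}$ by $R_{xz}\cap(R_{xy}\circ R_{yz})$, and $R_{zx}$ by its converse, until nothing changes. The nodes $x,y,z$ need not be distinct. Pairs of values induced by members of the strategy are never removed, because a member on the variables of two nodes extends to those of a third.

The final relations are therefore nonempty and definable, and $R_{xz}\subseteq R_{xy}\circ R_{yz}$. Let $P_x$ be the set on which $R_{xx}$ is equality. These inclusions show that $R_{xy}$ is a subdirect relation between $P_x$ and $P_y$, and that $R_{xy}\subseteq R_\gamma$ for every walk $\gamma$ from $x$ to $y$. If $\alpha$ and $\beta$ are closed at $x$ and $[\beta]\subseteq[\alpha]$, then $\beta$ is a subsequence of some power $\alpha^k$, so $R_\beta\subseteq R_\alpha^k$. The network is thus Prague. A solution of it would solve the instance. ∎

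**Lemma 16.** *Let $\alpha$ be a closed walk at $x$ in a Prague network $\mathcal N$.*

1. *If $B+R_\alpha=B$, then $B+R_\beta=B$ for every closed walk $\beta$ at $x$ with $[\beta]\subseteq[\alpha]$.*
2. *Let $\mathcal N_1,\dots,\mathcal N_n$ be restrictions that all contain $a$ and $b$ at $x$, where $a$ and $b$ are connected in $[\alpha]$ in $\mathcal N$. Then some power $\alpha^k$ has realizations $\sigma_1,\dots,\sigma_n$ from $a$ to $b$ such that, at each position, $\sigma_i$ lies in $\mathcal N_i$ for all but at most one $i$.*

*Proof.* In 1, the Prague property gives $B+R_\beta\subseteq B$ and $B+R_\beta^{-1}\subseteq B$. Subdirectness then gives equality.

For 2, choose $\ell\geq1$ so that the relation of $\alpha^\ell$ is idempotent under composition, in $\mathcal N$ and in each $\mathcal N_i$. In $\mathcal N_i$ this relation is transitive and subdirect on a finite set. Hence it contains pairs $(a,a_i)$, $(a_i,a_i)$, $(b_i,b_i)$, and $(b_i,b)$ for some $a_i,b_i$. The values $a_i$ and $b_i$ are connected in $[\alpha]$. The Prague property for $\alpha^\ell$ and idempotence give $(a_i,b_i)\in R_\alpha^\ell$ in $\mathcal N$.

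Use rounds $0,\dots,n+1$, each a copy of $\alpha^\ell$. Let $\sigma_i$ go from $a$ to $a_i$ in round $0$, from $a_i$ to $b_i$ in round $i$, and from $b_i$ to $b$ in round $n+1$. In the other rounds it loops at $a_i$ or $b_i$. It needs to leave $\mathcal N_i$ only in the interior of round $i$. ∎

**Lemma 17.** *A Prague network in which some sort has at least two elements has a proper restriction that is Prague.*

*Proof.* We distinguish two cases.

**Case 1: some $P_{x_0}$ has a proper absorbing subset $B$.** Form a digraph on the pairs $(x,C)$ with $\emptyset\ne C\subsetneq P_x$. It has an arc from $(x,C)$ to $(y,C+R_{xy})$ whenever $C+R_{xy}\neq P_y$. Choose a strong component that is reachable from $(x_0,B)$ and has no outgoing arcs. By Lemma 16(1), it contains at most one pair $(y,B_y)$ for each node $y$. Let $W$ be the set of nodes that occur in it, and put $B_y=P_y$ for $y\notin W$.

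For $y\in W$ we have $B_y=B+R_{\gamma_y}$ for some walk $\gamma_y$ from $x_0$ to $y$, so $B_y$ is definable. Each set $B_x+R_{xy}$ equals $P_y$ or $B_y$. Hence the sets $B_y$ form a proper restriction $\mathcal N'$.

Let $a$ and $b$ be connected in $[\alpha]$ in $\mathcal N'$. Choose $n$ such that $B$ has no essential tree relation of arity $n$, and apply Lemma 16(2) to $n$ copies of $\mathcal N'$. Regard $\alpha^k$ as a path network with the original sorts and with its ends fixed to $a$ and $b$. At each position over a node $y\in W$, attach a copy of $\gamma_y$ that ends there, and mark its initial node.

Each $\sigma_i$ extends to this tree, with the marked node in $B$ whenever the corresponding position is in $B_y$. By Lemma 10, some solution lies in $B$ at all marked nodes. It realizes $\alpha^k$ from $a$ to $b$ inside $\mathcal N'$. So $\mathcal N'$ is Prague.

**Case 2: all $P_x$ are absorption-free.** Choose $x_0$ with $|P_{x_0}|\ge2$, and let $h\colon P_{x_0}\to S$ be the quotient by a maximal proper definable equivalence. Then $S$ is simple. It is also absorption-free, because $h$ maps $h^{-1}(B)$-essential relations to $B$-essential relations.

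Let $W$ consist of $x_0$, with $h_{x_0}=h$, and of the nodes $y$ for which $h_y=R_{yx_0}\circ h$ is a map $P_y\to S$. We need two facts.

*(i) If $y,z\in W$ and $(b,c)\in R_{yz}$, then $h_y(b)=h_z(c)$.* This holds by definition if one of the nodes is $x_0$. Otherwise the walk $x_0yx_0zx_0$ preserves each set $h^{-1}(s)$. By Lemma 16(1), so does $x_0yzx_0$, and (i) follows.

*(ii) If $y\in W$ and $z\notin W$, then $R_{zy}\circ h_y$ is full.* For $y=x_0$ this is Lemma 13. For other $y$, the only alternative is that this relation is a map. Then $x_0yzyx_0$ preserves each $h^{-1}(s)$, and hence so does $x_0zx_0$. This contradicts the fullness of $R_{zx_0}\circ h$.

For $s\in S$, let $\mathcal N^s$ have the sort $h_y^{-1}(s)$ at each $y\in W$ and the sort $P_y$ elsewhere. By (i) and (ii), it is a proper restriction. To show that it is Prague, let $\alpha$ be closed at $x$, and let $a$ and $b$ be connected in $[\alpha]$ in $\mathcal N^s$.

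If $[\alpha]\subseteq W$, then by (i) every realization of a power of $\alpha$ that starts at $a$ stays in $\mathcal N^s$, and we are done.

Suppose next that $x\notin W$. Apply Lemma 16(2) to a list that contains each $\mathcal N^t$, $t\in S$, three times. For every realization of $\alpha^k$ from $a$ to $b$, record the values of the maps $h_y$ at the positions over $W$. These tuples form a tree relation on $S$. Given two coordinates and $t\in S$, at least one of the three realizations associated with $\mathcal N^t$ has the value $t$ at both. By Lemma 14, the relation contains $(s,\dots,s)$. This gives a realization inside $\mathcal N^s$.

In the remaining case, write $\alpha=\alpha_1\alpha_2$, where $\alpha_1$ ends outside $W$. Inside $\mathcal N^s$, follow $\alpha_1$ from $a$ to some $a'$, and follow $\alpha_2$ backward from $b$ to some $b'$. Then $a'$ and $b'$ are connected in $[\alpha]$. By the preceding paragraph, a power of $\alpha_2\alpha_1$ joins them in $\mathcal N^s$. Hence a power of $\alpha$ joins $a$ to $b$ there. ∎

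*Proof of Theorem 3.* If neither (H1) nor (H2) holds, apply Lemma 17 repeatedly to the network of Lemma 15. We reach a restriction whose sorts are all singletons. By subdirectness it is a solution, a contradiction. So (H1) or (H2) holds, and Lemma 9 applies. ∎

## 5 The Classification of Satisfiability Gaps

We can now state and prove the main result.

**Theorem 4.** *Let $A$ be a language over any finite domain. The following are equivalent:*

1. *$A$ has no gap of the first kind.*
2. *$A$ has no gap of the second kind.*
3. *$A\cup\{\mathrm T\}$ has no gap of the third kind.*
4. *$A$ has bounded width.*

*If $A$ has constants, they are also equivalent to:*

5. *$A$ has no gap of the third kind.*

An instance uses only finitely many relations. The theorem therefore extends to infinite languages, with 4 read as "every finite subset of $A$ has bounded width".

### 5.1 Languages of Bounded Width

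Bulatov and Živný [BŽ] proved that, over a language of bounded width, every instance satisfiable via operators is classically satisfiable. Thus 4 implies 1, 2, and 5. Deleting $\mathrm T$-constraints preserves satisfying operator assignments and does not affect classical satisfiability. So 4 also implies 3.

### 5.2 Languages of Unbounded Width

Every $\mathrm{LIN}_p$ has a gap of the first kind. This is known [Cia, Fre, DDZ], and it is also witnessed by $\mathcal M$ together with $y_{1d}=\omega I$. Corollary 1, applied to a machine that does not halt, gives a gap of the third kind.

Suppose that 4 fails. By Lemma 2, $A\cup\{\mathrm T\}$ inherits both gaps, so 3 fails. Deleting the $\mathrm T$-constraints from a witness of the first kind shows that 1 and 2 fail. If $A$ has constants, then Theorem 3 shows that 5 fails. This proves Theorem 4. ∎

### 5.3 Languages without Constants

The hypothesis that precedes statement 5 cannot be dropped.

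**Theorem 5.**

1. *There is a language $A$ of unbounded width on a domain of size 20 such that $\mathrm{SAT}(A)$ is NP-complete, while $\mathrm{SAT}^*(A)=\mathrm{SAT}^{**}(A)$ is solvable in polynomial time.*
2. *It is undecidable whether a given language has a gap of the third kind.*

*Proof.* Let $\mathcal I$ be an instance with variable set $V$ and domain $D$. Define a language $A_{\mathcal I}$ on $V\times D$. For each constraint $((v_1,\dots,v_r),R)$ of $\mathcal I$, it contains the relation
$$\{((v_1,a_1),\dots,(v_r,a_r)):(a_1,\dots,a_r)\in R\},$$
whose $i$-th position is said to have *type* $v_i$. An instance over $A_{\mathcal I}$ is *well-typed* if no variable occurs in positions of two different types.

In a satisfying assignment, a variable in a position of type $v$ has its measurement supported on $\{v\}\times D$. So every instance satisfiable via operators is well-typed. Conversely, if $\mathcal I$ is satisfiable over $\mathcal H$, then so is every well-typed instance: give each variable of type $v$ the measurement of $v$. Finally, $\mathcal I$ itself can be read as an instance $\mathcal I^\circ$ over $A_{\mathcal I}$, which is satisfiable over exactly the same spaces as $\mathcal I$.

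For 1, let $\mathcal I$ be the Mermin–Peres square over $\{0,1\}$, with variables $x_{ij}$, together with the constraint $y=x_{11}\wedge x_{12}$. It is classically unsatisfiable. It is satisfiable via fd-operators, since $x_{11}$ and $x_{12}$ commute in a solution of the square. Hence both operator problems for $A=A_{\mathcal I}$ amount to checking types. The instance $\mathcal I^\circ$ witnesses a gap of the first kind, so $A$ has unbounded width.

An endomorphism of $A$ preserves types and acts on type $v$ by a map $a\mapsto\lambda_va+\mu_v$ over $\mathbb F_2$. Preserving a parity equation forces its three coefficients $\lambda_v$ to agree, so all nine agree. They are not zero, since otherwise the $\mu_v$ would solve the square. The endomorphism is therefore bijective on these nine types. As conjunction takes both values, it is bijective on type $y$ too.

Thus $A$ is a core, and adding constants does not change the complexity of $\mathrm{SAT}(A)$ [BJK]. With constants, the relations let us copy bits between any two types, negate them, and take conjunctions. Circuit satisfiability therefore reduces to $\mathrm{SAT}(A)$.

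For 2, let $\mathcal I$ be the instance that Corollary 1 associates with a machine $M'$. If $M'$ halts, then both operator problems for $A_{\mathcal I}$ amount to checking types. If $M'$ does not halt, then $\mathcal I^\circ$ witnesses a gap of the third kind. ∎

## 6 Further Applications

### 6.1 A Dichotomy Theorem

Completeness below refers to many-one reductions.

**Theorem 6.** *Let $A$ be a language that has constants or contains $\mathrm T$. If $A$ has bounded width, then $\mathrm{SAT}^*(A)$ and $\mathrm{SAT}^{**}(A)$ are solvable in polynomial time. Otherwise $\mathrm{SAT}^*(A)$ is RE-complete, $\mathrm{SAT}^{**}(A)$ is coRE-complete, and no set of instances between them is decidable.*

*Proof.* The case of bounded width follows from Theorem 4. Otherwise $A$ simulates some $\mathrm{LIN}_p$, by Lemma 2 or Theorem 3. Corollary 1 gives RE-hardness, and Theorem 2(1) gives coRE-hardness. By Theorem 2, a decidable set between the two problems would separate the accepting machines from the rejecting ones, which is impossible.

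The upper bounds are standard. For $\mathrm{SAT}^*(A)$, search through the dimensions. For $\mathrm{SAT}^{**}(A)$, use the Archimedean Positivstellensatz [HM]: a finitely presented unital $*$-algebra generated by projections has no representation on a nonzero Hilbert space exactly when $-1$ is a sum of elements $f^*f$ in it. Whether such an identity can be derived from the relations within a given degree is decidable by Tarski's procedure. So the unsatisfiable instances can be enumerated. ∎

### 6.2 Quantum Graph Homomorphisms

For graph homomorphisms, one often drops the requirement that the measurements of adjacent vertices commute, and keeps only the vanishing of their products. This is called the *non-oracular* model.

**Corollary 2.** *Let $H$ be a loopless non-bipartite graph. It is RE-complete to decide whether a graph with some precolored vertices has a finite-dimensional quantum homomorphism to $H$ that extends the precoloring. This holds both with the commutation requirement and without it.*

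*Proof.* The edge relation of $H$ has unbounded width [NZ], so Theorem 6 covers the first version.

For the second, repeat Section 4 with $D$ as the only basic sort and with the edge relation as an additional basic relation. In Lemma 15, take the variables as nodes, start from the given constraints, and use a 3-strategy. In Lemma 8, the new basic edges become edges of the instance. A strong solution still gives a satisfying assignment, and now even a non-oracular assignment gives a weak solution. The remaining arguments, including membership in RE, are unchanged. ∎

For languages with neither constants nor $\mathrm T$, we do not know whether $\mathrm{SAT}^*(A)$ is always either in polynomial time or undecidable. Theorem 5 shows that bounded width would not be the dividing line. In particular, undecidability in Corollary 2 without precolored vertices remains a conjecture [KN]; it is known for cliques [Cul, KN].

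## References

- [AKS] A. Atserias, Ph. G. Kolaitis, S. Severini. Generalized satisfiability problems via operator assignments. *J. Comput. Syst. Sci.* 105, 2019. arXiv:1704.01736.
- [Bar] L. Barto. The collapse of the bounded width hierarchy. *J. Logic Comput.* 26, 2016.
- [BBBKZ] L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk. Minimal Taylor algebras as a common framework for the three algebraic approaches to the CSP. *LICS*, 2021.
- [BJK] A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34, 2005.
- [BK] L. Barto, M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61, 2014.
- [BKa] L. Barto, A. Kazda. Deciding absorption. *Internat. J. Algebra Comput.* 26, 2016.
- [BO] P. Berthelot, A. Ogus. *Notes on Crystalline Cohomology.* Princeton, 1978.
- [BOP] L. Barto, J. Opršal, M. Pinsker. The wonderland of reflections. *Israel J. Math.* 223, 2018.
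- [BŽ] A. Bulatov, S. Živný. Satisfiability of commutative vs. non-commutative CSPs. *ICALP*, 2025. arXiv:2404.11709.
- [CDVZ] E. Culf, J. van Dobben de Bruyn, M. Vernooij, P. Zeman. Existence and nonexistence of commutativity gadgets for entangled CSPs. Preprint, 2025.
- [CHJKM] L. Ciardo, I. Hebbeker, G. Joubert, J. Kreiß, A. Mottet. Schrijver–Delsarte rigidity in association schemes and undecidability of quantum graph homomorphism. arXiv:2609.20678.
- [Cia] L. Ciardo. Linear equations mod $n$ are pseudo-telepathic. arXiv:2609.14632.
- [CJM] L. Ciardo, G. Joubert, A. Mottet. Quantum polymorphisms and the complexity of quantum constraint satisfaction. arXiv:2511.23445.
- [CM] E. Culf, K. Mastel. RE-completeness of entangled constraint satisfaction problems. *FOCS*, 2025.
- [Cul] E. Culf. The complexity of entangled graph colouring via polymorphisms. arXiv:2610.02565.
- [DDZ] J. van Dobben de Bruyn, R. van Dobben de Bruyn, P. Zeman. Mermin–Peres magic rectangles modulo odd primes. arXiv:2609.20746.
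- [Fre] M. Frembs. A complete classification of the existence of finite-dimensional quantum solutions to inconsistent linear constraint systems. arXiv:2609.16490.
- [Gur] Yu. Gurevich. The word problem for certain classes of semigroups. *Algebra i Logika* 5, 1966.
- [HM] J. W. Helton, S. McCullough. A Positivstellensatz for non-commutative polynomials. *Trans. Amer. Math. Soc.* 356, 2004.
- [Ji] Z. Ji. Binary constraint system games and locally commutative reductions. arXiv:1310.3794.
- [KN] C. B. Kidmose-Frederiksen, A. L. Nielsen. Quantum $n$-coloring is undecidable for every $n\ge3$. arXiv:2610.05280.
- [Mer] N. D. Mermin. Simple unified form for the major no-hidden-variables theorems. *Phys. Rev. Lett.* 65, 1990.
- [Mil] J. Milnor. *Introduction to Algebraic K-Theory.* Princeton, 1971.
- [MM] M. Maróti, R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59, 2008.
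- [NZ] J. Nešetřil, X. Zhu. On bounded treewidth duality of graphs. *J. Graph Theory* 23, 1996.
- [Per] A. Peres. Incompatible results of quantum measurements. *Phys. Lett. A* 151, 1990.
- [Pos] E. Post. Recursive unsolvability of a problem of Thue. *J. Symbolic Logic* 12, 1947.
- [Sch] T. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
- [Sl1] W. Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. *J. Amer. Math. Soc.* 33, 2020.
- [Sl2] W. Slofstra. The set of quantum correlations is not closed. *Forum Math. Pi* 7, 2019.
- [SZ] W. Slofstra, L.-M. Zhang. Operator solutions of linear systems and small cancellation. Preprint, 2024.
- [Zhu] D. Zhuk. Strong subalgebras and the constraint satisfaction problem. *J. Mult.-Valued Logic Soft Comput.* 36, 2021.
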